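\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{{\bf k}}\newcommand{\bn}{{\bf n}}\newcommand{\bx}{{\bf x}}
\newcommand{\bb}{{\bf b}}\newcommand{\bw}{{\bf w}}\newcommand{\bm}{{\bf m}}
\newcommand{\bJ}{{\bf J}}\newcommand{\bD}{{\bf D}}\newcommand{\bA}{{\bf A}}
\newcommand{\bp}{{\bf p}}\newcommand{\be}{{\bf e}}
\newcommand{\cE}{{\mathcal E}}\newcommand{\cR}{{\mathcal R}}
\begin{document}
\begin{frontmatter}
\title{On the Separability of the Gravitomagnetic Time Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the delay between two images formed by an arbitrary stationary lens of positive mass in full general relativity. In the linear thin-lens approximation, the gravitomagnetic delay can be absorbed into the unknown mass distribution. We prove that no such degeneracy exists in the exact theory. The image positions and relative delays recorded by one distant observer, for sources at unknown locations, determine every mass and spin multipole of the lens, and hence its metric near infinity. The only ambiguity is a displacement of the lens along the line of sight. No symmetry or slow rotation is assumed. The proof rests on a closed expression for the delay along a broken ray, equation (\ref{U}). The angular momentum is given in terms of observed quantities by equation (\ref{Y}).
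\end{abstract}

\begin{keyword}
gravitomagnetism \sep time delay \sep gravitational lensing \sep multipole moments
\end{keyword}
\end{frontmatter}

\section{Introduction}\label{s1}

Consider a stationary gravitational lens of mass $M>0$, in units with $G=c=1$. We assume that outside some sphere the vacuum equations hold, and that in harmonic coordinates $(t,\bx)$ the metric is independent of $t$ and satisfies $g_{\mu\nu}-\eta_{\mu\nu}=O(1/r)$. This is the usual far field of an isolated body \cite{Thorne}. Inside the sphere there may be a body of any shape and rate of rotation, or a black hole. We write $O_*(r^{-p})$ for a quantity that is $O(r^{-p+\epsilon})$ for every $\epsilon>0$. In estimates of fields, each derivative is understood to gain a factor $1/r$.

Let the observer be at rest at infinity in the direction of the unit vector $\bk$. A ray that reaches the observer has an affine parameter $\sigma$ for which its tangent tends to $K=(1,\bk)$. The observer records its image position and its arrival time,
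\begin{equation}\label{bu}
\bb=\lim_{\sigma\to\infty}\bx_\perp\;,\qquad
u=\lim_{\sigma\to\infty}\,(t-\bk\cdot\bx-2M\ln\sigma)\;,
\end{equation}
where $\perp$ denotes the part orthogonal to $\bk$.

Now follow into the past the ray with image position $\bb_*$, and suppose that it returns to infinity in a direction $\bn\neq\pm\bk$. We call it a \emph{secondary ray}, and define $\mu$ and the bending angle $\alpha\in(0,\pi)$ by
\begin{equation}
\mu=\bk\cdot\bn=-\cos\alpha\;.
\end{equation}
A source far out on this ray is also seen along a nearly straight \emph{direct ray}. Let $\bb$ be the position of the direct image, and let $\Delta$ be the time by which the image at $\bb_*$ lags behind it. As the source ranges over the secondary ray, the pairs $(\bb,\Delta)$ describe a curve, which we call a \emph{track}. The observer obtains it by collecting the doubly imaged sources that have their secondary image at $\bb_*$. This requires neither the positions of the sources nor that of the lens. The question is how much of the gravitomagnetic field can be recovered from the tracks.

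Ciufolini, Kopeikin, Mashhoon and Ricci \cite{CKMR} found the first-order gravitomagnetic delay due to a rotating shell and to a spin dipole. They proposed that it be measured in lensing, provided that the other delays can be modeled and removed. The delay due to the mass quadrupole can be eliminated for special image configurations \cite{CR}. The formula for the delay is now known for all multipoles \cite{Kop,Zsch}, and it has been adapted to rays near conjunction \cite{Tey}.

The separation of the effect is less well understood. Asada and Kasai \cite{AK} showed that, for a thin lens and to first order in $G$, a rotating lens is equivalent to a static one with a different density. In particular, the angular momentum $\bJ$ is equivalent to a shift of the center of mass. They left the higher orders open. Nonlinear terms do distinguish the Kerr lens from a displaced Schwarzschild lens \cite{AKY,SD}; see also \cite{WP}. That comparison of two given metrics does not exclude that a lens with other multipoles imitates the rotation. The rigidity theorems for stationary metrics \cite{Stef,PW} concern a different kind of data, namely rays arriving at a whole boundary.

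We prove the following result, which is exact in $G$ and in the rate of rotation.

\medskip\noindent
{\bf Theorem.} {\it Consider a family of tracks of a lens $g$ whose directions $\bn$ fill a nonempty open subset of the sphere. Suppose that each of them coincides, for large $|\bb|$, with a track of a lens $g'$. Then, after a translation of $g'$ along $\bk$, the two lenses have the same mass and spin multipoles of all orders, and they are isometric in a neighborhood of infinity. For the multipoles up to any given order, finitely many of the tracks suffice.}
\medskip

Every lens has such a family of tracks. A translation along $\bk$ changes no track, so this ambiguity cannot be removed.

The far fields of two lenses are compared in section \ref{s2}, and their rays in section \ref{s3}. In section \ref{s4} we calculate the effect of an arbitrary multipole on a track. The theorem is proved in section \ref{s5}, where we also give the formula for $\bJ$. Section \ref{s6} discusses the scope of the result.

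\section{Gravitoelectromagnetism of the far field}\label{s2}

Let $\Phi$ and $\Psi$ be real harmonic functions, homogeneous of degree $-l-1$ with $l\ge1$. With the conventions of \cite{CKMR}, the linear multipole field of order $l$ is
\begin{equation}\label{h}
h_{00}=2\Phi\;,\quad h_{ij}=2\Phi\,\delta_{ij}\;,\quad h_{0i}=-2A_i\;,\qquad
\bA=\frac1l\,\nabla\Psi\times\bx\;,
\end{equation}
so that $\nabla\times\bA=-\nabla\Psi$. The mass multipole is carried by $\Phi$ and the spin multipole by $\Psi$. As in the Ernst formulation \cite{Ernst}, we combine them into
\begin{equation}
\cE=\Phi-i\Psi\;,\qquad \bar\cE=\Phi+i\Psi\;.
\end{equation}
For $l=1$ we have $\cE=(\bD-i\bJ)\cdot\bx/r^3$, where $\bD$ is the mass dipole.

Suppose that two lenses satisfy $g'-g=O_*(r^{-l-1})$ with $l\geq1$. Then, after a change of the harmonic coordinates of $g'$ by $O(r^{-l})$,
\begin{equation}\label{diff}
g'-g=h+O_*(r^{-l-2})\;,
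\end{equation}
with $h$ of the form (\ref{h}). This is a standard property of the multipole expansion, and we recall the argument.

The vacuum equations read $g^{ij}\partial_i\partial_jg_{\mu\nu}=Q_{\mu\nu}$, with $Q$ quadratic in $\partial g$. Subtraction gives $\nabla^2(g'-g)=O_*(r^{-l-4})$. Hence $g'-g=H+O_*(r^{-l-2})$, where $H$ is harmonic and homogeneous of degree $-l-1$. The difference of the gauge conditions shows that $H$ obeys the linear harmonic gauge condition. By the classification of such linear fields \cite{Thorne}, $H_{\mu\nu}=h_{\mu\nu}+\xi_{\mu,\nu}+\xi_{\nu,\mu}$, where $\xi^\mu(\bx)$ is harmonic and of degree $-l$. Since $\Box_{g'}\xi^\mu=O(r^{-l-3})$, a correction of size $O_*(r^{-l-1})$ makes the coordinates $x^\mu+\xi^\mu$ harmonic for $g'$ at large $r$. In these coordinates (\ref{diff}) holds.

The same argument with $l=0$, applied to $g-\eta$, gives
\begin{equation}\label{mono}
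g_{\mu\nu}=\eta_{\mu\nu}+\frac{2M}{r}\,\delta_{\mu\nu}+O_*(r^{-2})\;.
\end{equation}
The coordinate changes above tend to zero at infinity, so they do not affect the limits (\ref{bu}).

We shall use two further known results. The Geroch--Hansen multipoles up to order $l$ are fixed by the expansion of the metric through order $r^{-l-1}$ \cite{SB,Gur}. Two stationary asymptotically flat vacuum metrics with $M\ne0$ and the same multipoles of all orders are isometric near infinity \cite{BS,Kundu}. To prove the theorem it is therefore enough to show that $M'=M$ and that $h=0$ in (\ref{diff}) for $l=1,2,\dots$ in turn.

\section{Ray propagation in the far field}\label{s3}

Let $N$ be a constant null vector with $N^0=\pm1$. We say that a geodesic $x(\sigma)$, $\sigma\ge0$, starting at a large radius $\rho$, is \emph{outgoing along $N$} if
\begin{equation}\label{out}
r(\sigma)\ge\kappa\,(\rho+\sigma)\;,\qquad \dot x-N=O\bigl((\rho+\sigma)^{-1}\bigr)\;.
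\end{equation}
Here $\kappa>0$ and the implied constant are independent of $\rho$; they may depend on the lens and on the secondary ray considered. Such a geodesic is null, and it departs from the line $x(0)+\sigma N$ by $O(\ln(1+\sigma/\rho))$.

The Christoffel symbols are $O(r^{-2})$. Consequently the equation $\dot x(\sigma)=N+\int_\sigma^\infty\Gamma(\dot x,\dot x)\,d\sigma'$ is a contraction for large $\rho$ in the norm $\sup(\rho+\sigma)|\dot x-N|$, provided that the line stays at $r\ge2\kappa(\rho+\sigma)$. It follows that each distant event $P$ in a direction near $\bn$ lies on a unique geodesic outgoing along $K$. This is the direct ray. We denote its record (\ref{bu}) by $\cR(P)=(\bb,u)$, and we introduce the linear map
\begin{equation}
\Pi(t,\bx)=(\bx_\perp,\;t-\bk\cdot\bx)\;,
\end{equation}
whose kernel is spanned by $K$.

The secondary ray $\gamma(s)$ is parametrized toward the past, so that $\dot\gamma\to L=(-1,\bn)$. Its tails are outgoing along $L$. We let it arrive at $u=0$. The track is then the curve $\cR(\gamma(s))$, with $\Delta=-u$.

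By (\ref{mono}), these rays obey
\begin{equation}\label{eom}
\dot t=\pm\Bigl(1+\frac{2M}r\Bigr)+O_*(r^{-2})\;,\qquad
\ddot\bx=-\frac{2M}{r^3}\bigl[\bx-(\bx\cdot\dot\bx)\dot\bx\bigr]+O_*(r^{-3})\;.
\end{equation}
Integration along the direct ray shows that the limits (\ref{bu}) exist and that $\cR(P)=\Pi P-({\bf 0},2M\ln r)+O(1)$. Integration along the secondary ray gives $\bx=s\bn+\bx_0+o(1)$, with $\bx_0$ constant, and $t=-s-2M\ln s+O(1)$. Thus
\begin{equation}\label{lead}
\bb=s\,\bn_\perp+O(1)\;,\qquad
\Delta=|\bb|\tan\frac\alpha2+4M\ln|\bb|+O(1)\;.
\end{equation}
A track therefore determines both $\bn$ and $M$.

For large $|\bb_*|$, equation (\ref{eom}) also gives the familiar deflection $\bn=-\bk-4M\bb_*/|\bb_*|^2+O_*(|\bb_*|^{-2})$. By continuity and a winding-number argument, these directions cover a punctured neighborhood of $-\bk$. Hence the family required in the theorem always exists, and it can be formed from rays that stay far from the body.

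Let us now compare two lenses related by (\ref{diff}). Let $x$ and $x'$ be geodesics of $g$ and $g'$, both outgoing along $N$. Put $z=x'-x$ and assume that $|z(0)|\le\rho^{1/2}$. With $\varrho=\rho+\sigma$, the difference of the geodesic equations is
\begin{equation}\label{zz}
\ddot z=-\Gamma_h(N,N)\big|_{x(0)+\sigma N}+O_*(\varrho^{-l-3})+O\bigl(\varrho^{-2}|\dot z|+\varrho^{-3}|z|\bigr)\;,
\end{equation}
where $\Gamma_h=O(\varrho^{-l-2})$ is the linearized connection of $h$.

Inserting (\ref{out}) into (\ref{zz}) shows that $z(\infty)$ exists, and a second iteration gives $\dot z=O(\sigma^{-2})$. The quantities $a_0=\sup|z|$ and $a_1=\sup\varrho^2|\dot z|/\rho$ are therefore finite. Let $Z$ be the smaller of $|z(0)|$ and $|z(\infty)|$. Integration gives
\[
a_1\le C\bigl[\rho^{-l}+(a_0+a_1)/\rho\bigr]\;,\qquad a_0\le Z+a_1\;,
\]
so that $a_0+a_1=O(Z+\rho^{-l})$ for large $\rho$. Since $z(\infty)-z(0)=-\int_0^\infty\sigma\ddot z\,d\sigma$, we obtain
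\begin{equation}\label{comp}
z(\infty)-z(0)=\int_0^\infty\!\sigma\,\Gamma_h(N,N)\big|_{x(0)+\sigma N}\,d\sigma+O_*(\rho^{-l-1})+O(Z/\rho)\;.
\end{equation}

Consider next secondary rays $\gamma$ and $\gamma'$ of the two lenses with the same direction $\bn$. The limit
\begin{equation}
V=\lim_{s\to\infty}\,[\gamma'(s)-\gamma(s)]
\end{equation}
exists by the argument just given. Take two events $\gamma(s)$ and $\gamma'(s')$ with $s'-s=O(\ln s)$, and put $W=V+(s'-s)L$. We apply (\ref{comp}) twice. For the tails of the secondary rays, $z(\infty)=W$. For the direct rays, $\Pi z(\infty)$ is the difference of the two records. The value of $z(0)$ is the same in both cases, and eliminating it gives
\begin{equation}\label{master}
\cR'(\gamma'(s'))-\cR(\gamma(s))=\Pi\bigl(W+s^{-l}X\bigr)+O_*(s^{-l-1})+O(|W|/s)\;,
\end{equation}
where, by the homogeneity of $h$,
\begin{equation}\label{X}
X=\int_0^\infty\!\sigma\Bigl[\Gamma_h(K,K)\big|_{\bn+\sigma\bk}-\Gamma_h(L,L)\big|_{\bn+\sigma\bn}\Bigr]d\sigma\;.
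\end{equation}
The full nonlinear fields of the two lenses enter (\ref{master}) only through $V$ and the error terms.

A component of $X$ along $K$ is invisible, and a component along $L$ merely moves the source along its track. The observable part of $X$ is thus its contraction with the complex vector
\begin{equation}\label{m}
m=(1-\mu,\;\bm)\;,\qquad \bm=\bk-\bn+i\,\bk\times\bn\;,
\end{equation}
whose real and imaginary parts span the plane orthogonal to $K$ and $L$. We write
\begin{equation}
I(\bn)=m_\nu X^\nu\;.
\end{equation}

\section{Gravitomagnetic time delay}\label{s4}

To evaluate $I$, we first calculate the linear delay due to $h$ along a broken path. The path comes in from infinity in the direction $\bn$ to a point $\bx$, and then leaves along $\bk$. The delay is $U=U_K+U_L$, with $U_N=\frac12\int_0^\infty h(N,N)|_{x+\sigma N}\,d\sigma$; that is,
\begin{equation}\label{U0}
U=2\int_0^\infty(\Phi-\bk\cdot\bA)\big|_{\bx+\sigma\bk}\,d\sigma
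+2\int_0^\infty(\Phi+\bn\cdot\bA)\big|_{\bx+\sigma\bn}\,d\sigma\;.
\end{equation}
Each leg is covered by the general formulas of \cite{Kop}, but the sum has a much simpler form. We need it only for $\bx\cdot(\bk+\bn)>0$.

Write $\Phi={\mathcal M}(\nabla)r^{-1}$ and $\Psi={\mathcal S}(\nabla)r^{-1}$, where ${\mathcal M}$ and ${\mathcal S}$ are real homogeneous polynomials of degree $l$. The gravitoelectric part of $U$ is
\[
-2{\mathcal M}(\nabla)\ln\bigl[(r+\bk\cdot\bx)(r+\bn\cdot\bx)\bigr]\;.
\]
By Stokes' theorem, the gravitomagnetic part is $-2$ times the flux of ${\mathcal S}(\nabla)(\bx/r^3)$ through the plane wedge between the two legs, oriented by $\bk\times\bn$. The flux of $\bx/r^3$ is the solid angle of the spherical triangle with vertices $\bx/r$, $\bk$ and $\bn$. By the formula for the solid angle of a triangle \cite{VOS}, this equals $2\arg(r+\bw\cdot\bx)$, where
\begin{equation}\label{w}
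\bw=\frac{\bk+\bn+i\,\bk\times\bn}{1+\mu}\;,\qquad \bw\cdot\bw=\bw\cdot\bk=\bw\cdot\bn=1\;.
\end{equation}
All dot products are bilinear. Moreover,
\[
(1+\mu)\,|r+\bw\cdot\bx|^2=2(r+\bk\cdot\bx)(r+\bn\cdot\bx)\;.
\]
The two parts therefore combine into $-4\,{\rm Re}\,[({\mathcal M}-i{\mathcal S})(\nabla)\ln(r+\bw\cdot\bx)]$. Finally,
\[
\int_0^\Lambda(r^2+2\sigma\bw\cdot\bx+\sigma^2)^{-1/2}d\sigma=\ln2\Lambda-\ln(r+\bw\cdot\bx)+o(1)\;,
\]
and so
\begin{equation}\label{U}
U=4\,{\rm Re}\,F\;,\qquad F=\int_0^\infty\cE(\bx+\sigma\bw)\,d\sigma\;.
\end{equation}
Thus the delay along the real broken path is the integral of the analytically continued potential along one complex half-line. For a spin dipole, $U=4\,{\rm Im}\,[\bJ\cdot(\bx/r+\bw)/(r+\bw\cdot\bx)]$, which is the sum of equation (16) of \cite{CKMR} over the two legs.

Let us now relate $I$ to $U$. Along a straight line,
\[
m_\nu\Gamma_h^\nu(N,N)=\frac{d}{d\sigma}h(m,N)-\frac12\,\bm\cdot\nabla\, h(N,N)\;.
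\]
An integration by parts shows that $\int_0^\infty\sigma\,m_\nu\Gamma^\nu_h(N,N)\,d\sigma$ is minus the derivative of $U_N$ with respect to $N$ in the direction $m$, at fixed $\bx$. The function $U_N$ is homogeneous of degree one in $N$. To first order in $\varepsilon$,
\[
K+\varepsilon m=[1+\varepsilon(1-\mu)]\,(1,\bk-\varepsilon{\bf t}_k)\;,\qquad
L+\varepsilon m=[1-\varepsilon(1-\mu)]\,(-1,\bn+\varepsilon{\bf t}_n)\;,
\]
where ${\bf t}_k=\bn-\mu\bk-i\bk\times\bn$ and ${\bf t}_n=\bk-\mu\bn+i\bk\times\bn$ are tangent to the unit sphere at $\bk$ and $\bn$, respectively. Hence
\begin{equation}\label{IU}
I=\bigl[{\mathcal X}-(1-\mu)\bigr]U\,\big|_{\bx=\bn}\;,\qquad
{\mathcal X}={\bf t}_k\cdot\partial_{\bk}+{\bf t}_n\cdot\partial_{\bn}\;.
\end{equation}

Differentiation of (\ref{w}) gives ${\bf t}_n\cdot\partial_\bn\bw=0$ and ${\bf t}_k\cdot\partial_\bk\bw=-\bm-(1-\mu)\bw$. Interchanging $\bk$ and $\bn$ exchanges $\bw$ with $\bar\bw$ and reverses $\bm$. Therefore
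\[
{\mathcal X}\bw=-\bm-(1-\mu)\bw\;,\qquad {\mathcal X}\bar\bw=\bm-(1-\mu)\bar\bw\;.
\]
As a function of an unconstrained vector $\bw$, the integral $F$ is homogeneous of degree $-1$. The terms proportional to $(1-\mu)U$ thus cancel in (\ref{IU}), and we are left with
\begin{equation}\label{I}
I=-2\bigl(T[\cE]-\tilde T[\bar\cE]\bigr)\;,
\end{equation}
where
\[
T[f]=\int_0^\infty\!\sigma\,(\bm\cdot\nabla f)(\bn+\sigma\bw)\,d\sigma\;,\qquad
\tilde T[f]=\int_0^\infty\!\sigma\,(\bm\cdot\nabla f)(\bn+\sigma\bar\bw)\,d\sigma\;.
\]
On both complex lines $r=1+\sigma$. It follows that $I$ is a polynomial in $\bn$ divided by a power of $1+\mu$. In particular, it is real analytic on the sphere with $-\bk$ removed.

For $l=1$, put $\bp=\bD-i\bJ$. Elementary integrals give
\[
\int_0^\infty\!\sigma\,\nabla\cE(\bn+\sigma\bw)\,d\sigma=\frac12\bp-\frac14\bigl[(\bp\cdot\bn)(\bn+\bw)+(\bp\cdot\bw)(\bn+3\bw)\bigr]\;.
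\]
Using $\bm\cdot\bn=\bm\cdot\bw=-\bm\cdot\bar\bw=\mu-1$, we find
\[
I=2i\bJ\cdot\bm-(1-\mu)(\bp\cdot\bn+2\bp\cdot\bw+\bar\bp\cdot\bar\bw)\;,
\]
whose real and imaginary parts are given by
\begin{align}
(1+\mu)\,{\rm Re}\,I&=-(5-\mu)\,\bJ\cdot(\bk\times\bn)-(1-\mu)\,\bD\cdot[3\bk+(4+\mu)\bn]\;,\label{ReI}\\
(1+\mu)\,{\rm Im}\,I&=(3+\mu)\,\bJ\cdot(\bk-\mu\bn)-(1-\mu)\,\bD\cdot(\bk\times\bn)\;.\label{ImI}
\end{align}

\section{Separation of the multipoles in gravitational lensing}\label{s5}

We first show that no multipole is invisible: \emph{if $I$ vanishes on an open set of directions, then $\cE=0$.} By analyticity $I$ then vanishes identically, so it may be examined near $\bn=\bk$.

Take $\bk$ along the third axis, and put $\zeta=n_1+in_2$ and $x_\pm=x_1\pm ix_2$. Then
\[
\bm\cdot\nabla=-2\zeta\,\partial/\partial x_++(1-\mu)\,\partial/\partial x_3\;,\qquad 1-\mu\simeq|\zeta|^2/2\;.
\]
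Here and in the next two paragraphs, $\simeq$ means equality up to a relative error $O(|\zeta|^2)$, uniformly in $\sigma$. On both complex lines $x_3\simeq1+\sigma$. On $\bn+\sigma\bw$ we have $x_+=\zeta$ and $x_-\simeq(1+\sigma)\bar\zeta$. On $\bn+\sigma\bar\bw$ we have $x_+\simeq(1+\sigma)\zeta$ and $x_-=\bar\zeta$.

For $0\le j\le l$, put $q=l+j+1$. The harmonics of degree $-l-1$ have a basis $\cE_{\pm j}$, with $\cE_{-j}$ conjugate to $\cE_j$. By Laplace's equation, their expansion near the axis is
\[
\cE_{\pm j}=\frac{x_\pm^j}{x_3^q}\left[1-\frac{q(q+1)}{4(j+1)}\,\frac{x_+x_-}{x_3^2}+\cdots\right].
\]
Consequently,
\begin{align*}
\bm\cdot\nabla\cE_j&\simeq-2j\,\zeta\,x_+^{j-1}x_3^{-q}&&(j\ge1)\;,\\
\bm\cdot\nabla\cE_{-j}&\simeq\frac{q(q+1)}{2(j+1)}\,\zeta\,x_-^{j+1}x_3^{-q-2}-\frac q2\,|\zeta|^2x_-^jx_3^{-q-1}&&(j\ge0)\;.
\end{align*}

With $\int_0^\infty\sigma(1+\sigma)^{-p}d\sigma=1/[(p-1)(p-2)]$, we obtain
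\begin{align}
T[\cE_j]&\simeq\frac{-2j\,\zeta^j}{(l+j)(l+j-1)}\;,&
\tilde T[\cE_j]&\simeq\frac{-2j\,\zeta^j}{l(l+1)}\;,\label{Tp}\\
T[\cE_{-j}]&\simeq\frac{(l+j+1)\,|\zeta|^2\bar\zeta^j}{2(j+1)\,l}\;,&
\tilde T[\cE_{-j}]&\simeq\frac{(l-1)\,|\zeta|^2\bar\zeta^j}{2(j+1)(l+j)}\;.\label{Tm}
\end{align}
For $l=1$, the last entry is to be read as $O(|\zeta|^{j+4})$.

Now write $\cE=\sum_{j=-l}^lc_j\cE_j$, so that $\bar\cE=\sum_j\bar c_{-j}\cE_j$. By rotational covariance about $\bk$, the terms containing $\cE_j$ depend on the azimuth $\varphi$ of $\bn$ through $e^{ij\varphi}$. They must therefore vanish separately in (\ref{I}). From their leading coefficients,
\begin{align}
l(l+1)\,c_j&=(l+j)(l+j-1)\,\bar c_{-j}&&(j\ge1)\;,\label{c1}\\
(l+j)(l+j+1)\,c_{-j}&=l(l-1)\,\bar c_j&&(j\ge0)\;.\label{c2}
\end{align}
For $j=0$, equation (\ref{c2}) gives $(l+1)|c_0|=(l-1)|c_0|$. For $j\ge1$, the two equations give
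\begin{equation}
|c_j|=\frac{(l-1)(l+j-1)}{(l+1)(l+j+1)}\,|c_j|\;.
\end{equation}
Hence $c_j=0$ for $j\ge0$, and then $c_{-j}=0$ by (\ref{c2}). This proves the assertion.

Let us now prove the theorem. By (\ref{lead}), corresponding tracks have the same direction $\bn$, and $M'=M$. Equation (\ref{diff}) therefore holds with $l=1$. For each large $s$ there is an $s'$ for which the left side of (\ref{master}) vanishes, and (\ref{lead}) shows that $s'-s=O(\ln s)$.

We begin with an observation that applies for every $l$. Suppose that $V=0$ for a given pair of secondary rays. Then $W=(s'-s)L$, and since $\Pi L\ne0$, equation (\ref{master}) forces $W=O(s^{-l})$. The vector $m$ is orthogonal to $K$, so it defines a linear form on the range of $\Pi$, and this form annihilates $\Pi L$. Applied to (\ref{master}), it gives $s^{-l}I=O_*(s^{-l-1})$. Thus
\begin{equation}\label{key}
V=0\quad\Longrightarrow\quad I(\bn)=0\;.
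\end{equation}

The dipole order needs separate treatment, because $V$ is not yet known to vanish. Let $\bD$ and $\bJ$ denote the differences between the dipoles of $g'$ and $g$. Letting $s\to\infty$ in (\ref{master}) gives $\Pi W\to0$, so $V$ lies in the span of $K$ and $L$. Its component along $L$ is removed by shifting the parameter of $\gamma'$. Hence $V=vK$, where the number $v$ might depend on the track.

Fix one track, and translate $g'$ and $\gamma'$ by $-vK$. This leaves all records unchanged and makes $V=0$ for the chosen track. By (\ref{mono}), it replaces $\bD$ by $\bD-Mv\bk$, and (\ref{key}) applies with this dipole.

The expression (\ref{ImI}) does not contain $\bD\cdot\bk$. It is therefore independent of $v$, and it vanishes for all directions in the family. By analyticity it vanishes identically. Its average over the azimuth gives $\bJ\cdot\bk=0$, and what remains is
\[
\mu(3+\mu)\,\bJ_\perp+(1-\mu)\,\bD\times\bk=0
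\]
for all $\mu$. It follows that $\bJ=0$ and $\bD_\perp=0$. Equation (\ref{ReI}) now reduces to
\[
(1-\mu)(3+\mu)(\bD\cdot\bk-Mv)=0\;.
\]
Hence $v=\bD\cdot\bk/M$ is the same for all tracks. After this single translation, $V=0$ for the whole family and $g'-g=O_*(r^{-3})$.

Suppose, inductively, that $g'-g=O_*(r^{-l-1})$ with $l\ge2$. The coordinate change that leads to (\ref{diff}) tends to zero at infinity, so it preserves $V=0$. By (\ref{key}), $I$ vanishes on an open set of directions. Hence $\cE=0$, and $g'-g=O_*(r^{-l-2})$. The induction continues to all orders, and the results quoted in section \ref{s2} give the equality of the multipoles and the isometry.

At each order, the conditions used are linear equations on a finite-dimensional space. Finitely many of them already have the same solutions as the whole family, so finitely many tracks suffice up to any given order. This completes the proof.

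\medskip
The first step of the proof yields a formula for the angular momentum. Let $\bD$ and $\bJ$ now be the dipoles of the lens itself. For a given track, define $\be_1=\bn_\perp/|\bn_\perp|$, $\be_2=\bk\times\be_1$ and $y=\be_2\cdot\bx_0$.

We compare the lens with a Schwarzschild lens of mass $M$ centered at $y\be_2$. The difference of the mass dipoles is $\bD-My\be_2$. The Schwarzschild ray with $V=0$ lies in the plane $\be_2\cdot\bx=y$, and so do the direct rays from its points. Its track therefore has $\be_2\cdot\bb=y$ exactly. Equations (\ref{master}) and (\ref{ImI}), with $s\sin\alpha=|\bb|+O(1)$, then give
\begin{equation}
\be_2\cdot\bb=y+\frac{Y}{|\bb|}+O_*(|\bb|^{-2})
\end{equation}
for the track of the actual lens, where
\begin{equation}\label{Y}
Y\tan\frac\alpha2=(3-\cos\alpha)\,\bJ\cdot(\bk\sin\alpha+\be_1\cos\alpha)+(1+\cos\alpha)(My-\bD\cdot\be_2)\;.
\end{equation}
The time delay supplies $\alpha$ and $M$ through (\ref{lead}), and the direct images supply $\be_1$, $y$ and $Y$. Equation (\ref{Y}) is thus a linear equation, with observed coefficients, for the five unknowns $\bJ$ and $\bD_\perp$. We have shown that the homogeneous system has only the zero solution, so five suitably chosen tracks determine them. The relation receives no corrections from higher multipoles or higher powers of $G$.

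Equation (\ref{ReI}) gives the corresponding statement for the delay itself. Consider two lenses of equal mass whose dipoles differ by $\bD$ and $\bJ$, and two secondary rays with $V=0$. Since ${\rm Re}\,m$ acts on a record as $(1-\mu)\Delta-\bn_\perp\cdot\bb$, the delays at equal $\be_1\cdot\bb$ differ by
\begin{align}
\delta\Delta=-\frac1{|\bb|}\Bigl[&(5+\cos\alpha)\,\bJ\cdot\be_2+(1+\cos\alpha)(4-\cos\alpha)\,\bD\cdot\be_1\nonumber\\
&+(3-\cos\alpha)\sin\alpha\;\bD\cdot\bk\Bigr]+O_*(|\bb|^{-2})\;.\label{dD}
\end{align}
The first term is the gravitomagnetic delay between the two images. It includes the displacement of the source and of its direct image by the gravitomagnetic field.

As $\alpha\to0$, the bracket tends to $6(\bD-\bk\times\bJ)\cdot\be_1$, which is the degeneracy found by Asada and Kasai. For their degenerate combination $\bD=\bk\times\bJ$, however, a residual delay remains:
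\begin{equation}\label{res}
\delta\Delta=-(1-\cos\alpha)^2\,\frac{\bJ\cdot\be_2}{|\bb|}+O_*(|\bb|^{-2})\;.
\end{equation}

\section{Discussion}\label{s6}

The proposal of \cite{CKMR} was to measure the gravitomagnetic delay after removing the other delays with a model of the lens. We have shown that in principle no model is needed. Two-image data from one direction fix the gravitoelectric and gravitomagnetic multipoles separately and to all orders. In particular, a static lens cannot reproduce the tracks of a lens that has any nonzero spin multipole. The order-by-order reasoning resembles that used by Ryan \cite{Ryan} to read axisymmetric multipoles from an inspiral. Here the lens need have no symmetry, and the paths of the probes are not known in advance.

There is no conflict with \cite{AK}. The thin-lens approximation evaluates the field along a single direction. A track compares propagation along $\bk$ with propagation along $-\bn$, at a source whose distance from the lens is finite. The resulting integral (\ref{I}) is sensitive to all $2(2l+1)$ real components of the multipoles of order $l$.

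The theorem is a uniqueness statement for exact data. It assumes an isolated stationary lens and an observer at rest at infinity, with the scale that converts angles into $\bb$ known. It uses sources at arbitrarily large distances. It determines the vacuum field near infinity, and it does not determine the distribution of matter inside the body. We have made no estimate of the sensitivity to noise.

The residual (\ref{res}) is suppressed by the factor $\alpha^4/4$ for weak bending, and it is negligible for a galaxy. For strongly bent images this factor is of order unity. For example, take $M=4\times10^6M_\odot$, $\bJ\cdot\be_2=M^2$, $\alpha=\pi/2$ and $|\bb|=100M$. The leading term in (\ref{res}) then has a magnitude of about $0.2$ s. Sources behind a compact lens are therefore the natural setting for this method of separation.

\end{document}
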